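\documentclass[preprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ein}{\mathcal{E}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Ghosts and Nonlinear Instability of the Non- and Partially Proportional Black Holes of Multi-Metric Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-proportional black holes of ghost free multi-metric gravity are known to be mode stable in four dimensions when they do not rotate. Wood, Saffin and Avgoustidis conjectured that mode stability survives rotation, but that the branch is nevertheless ghostly and nonlinearly unstable. We solve the linearised Bianchi constraints around the non- and partially proportional solutions for any tree of interactions, any dimension $D\geq4$ and any rotation. In the asymptotically flat case the quasi-normal spectrum is that of the decoupled proportional sectors, so the subextremal non-proportional Kerr solution is mode stable. For generic couplings, however, each non-proportional link carries $D-1$ further canonical pairs, and the energy of linear perturbations is unbounded below. For the asymptotically flat, non-rotating black holes we then construct exact solutions that start arbitrarily close to the black hole and become singular outside every horizon in finite time. We also find arbitrarily close exact solutions on which, for generic couplings, curvature perturbations of multipole $\ell$ grow exponentially at a rate proportional to $\ell$.
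\end{abstract}

\maketitle

\section{Introduction}

Ghost free theories of interacting spin-2 fields \cite{dRGT,HR,HinR} replace the metric of general relativity (GR) by several metrics on one manifold, coupled so as to avoid the Boulware-Deser mode. If such a theory is to describe nature it needs stable black holes. It has many more black hole solutions than GR, and one would like to know which of them qualify.

Wood, Saffin and Avgoustidis sorted the analytically known solutions into proportional, non-proportional and partially proportional branches \cite{WSA1}. In a sequel \cite{WSA2} they studied the last two, in four dimensions and without rotation, extending the bigravity analyses of \cite{BF,BBP}. They found that the non-proportional black holes have the quasi-normal modes (QNMs) of GR, while the partially proportional ones inherit the Gregory-Laflamme instability of their proportional sectors. They also made two conjectures. The first is that the non-proportional Kerr solution has the QNMs of Kerr; the absence of a superradiant instability had been argued for in \cite{BBP}. The second, motivated by cosmology \cite{DGM}, is that both branches are ghostly and nonlinearly unstable.

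Several other works bear on the second conjecture. Brizuela, de Cesare and Soler Oficial \cite{BCS} solved for the axial dipole perturbations of a wider family of static bigravity black holes. They found superluminal propagation except on the solutions considered here, which they singled out as the only reasonable members of the family. Kobayashi \emph{et al.} \cite{KSYY} found no second order instability for a different class of solutions at tuned couplings. On the other hand, the vanishing of the Fierz-Pauli mass on this branch is commonly read as a sign of strong coupling (see \cite{FR} for a recent discussion). The closest precedents for our results concern self-accelerating backgrounds of massive gravity with a fixed flat reference metric. There the Hamiltonian of spherical perturbations is unbounded below \cite{KNKT}, and the extra modes typically have spacelike characteristics that obstruct the Cauchy problem \cite{MHJM,MHM}. To our knowledge neither conjecture of \cite{WSA2} has been proved, even in bigravity.

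Here we prove the first conjecture, establish the ghost for any rotation, dimension and cosmological constant, and prove nonlinear instability for the asymptotically flat, non-rotating solutions. The common tool is that neighbouring metrics on these branches differ, after rescaling, by a tensor of rank one. This gives the linearised interaction in closed form, with no need for spherical harmonics. It also supplies exact time-dependent solutions close to the black hole, so that second order perturbation theory can be avoided.

In section \ref{sec:recap} we review the theory and its black holes; in section \ref{sec:linear} we determine the QNMs and the energy of linear perturbations; in section \ref{sec:nonlinear} we treat the nonlinear problem; and in section \ref{sec:conclusion} we conclude. Three calculations are placed in appendices.

The signature is $(-,+,\dots,+)$, the dimension is $D\geq4$, and all perturbations are smooth.

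\section{Recap: multi-metric theory and its black hole solutions}\label{sec:recap}

The $N$ metrics occupy the nodes of a directed tree, whose links are the interactions. The vacuum action is
\begin{equation}
I=\sum_i\frac{M_i^{D-2}}{2}\int\dd^Dx\sqrt{-g_{(i)}}\,R_{(i)}
-\sum_{i\to j}\int\dd^Dx\sqrt{-g_{(i)}}\sum_{m=0}^D\beta^{(i,j)}_m e_m\Big(\sqrt{g_{(i)}^{-1}g_{(j)}}\Big),
\end{equation}
where the $e_m$ are the elementary symmetric polynomials. We remove constant conformal factors by setting $g_{(i)}=a_i^2g_i$ and $\mu_i=(a_iM_i)^{D-2}$. When discussing a single link $i\to j$ we write
\begin{equation}
g=g_i,\qquad f=g_j,\qquad S=\sqrt{g^{-1}f}=1+X,\qquad b_m=a_i^{D-m}a_j^m\beta_m^{(i,j)} .
\end{equation}
Removing the link splits the tree in two, and we call the part containing $f$ its \emph{$f$ side}.

Since $e_m(1+X)=\sum_k\binom{D-k}{m-k}e_k(X)$ and $\det S=\sum_ke_k(X)$, the potential of the link is the sum of constant multiples of $\sqrt{-g}$ and $\sqrt{-f}$ and the term $\sqrt{-g}\,\mathcal V$, where
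\begin{equation}
\mathcal V=\sum_{k\geq2}\alpha_ke_k(X),\qquad
\alpha_k=\sum_m\left[\binom{D-k}{m-k}-\binom{D-1}{m-1}\right]b_m .
\end{equation}
The black holes of \cite{WSA1} require the constants multiplying $\sqrt{-g_i}$ to add up to $\mu_i\Lambda$, with the same $\Lambda$ for every $i$. This is Eq.~(17) of \cite{WSA2}, and we assume it throughout. The field equations are then
\begin{equation}\label{eq:field}
\mu_i\left(G^\mu{}_\nu[g_i]+\Lambda\delta^\mu_\nu\right)=\sum_{\text{links at }i}T^\mu{}_\nu .
\end{equation}
Defining the matrix $Z$ by $\delta\mathcal V=\tr(Z\delta X)$, the contributions of a link at its two ends are (see appendix \ref{app:lin})
\begin{equation}\label{eq:T}
T_g=ZS-\mathcal V\,1,\qquad T_f=-\frac{ZS}{\det S} .
\end{equation}

\subsection{Black hole solutions: the three branches}

The black holes have the Kerr-Schild form \cite{WSA1,GLPP}
\begin{equation}\label{eq:KS}
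g_i=g^{(\Lambda)}+\frac{r_{s,i}}{U}\,l\otimes l ,
\end{equation}
with $g^{(\Lambda)}$ flat or (A)dS. The rotation parameters are common to all the metrics. We need only the following standard properties \cite{GLPP,GPP}. The vector $l$ is null and affinely geodesic, and we take it to be future directed and ingoing. There are coordinates $(v,r,\vartheta)$, with $\vartheta$ the $D-2$ angles, in which $l=-\partial_r$ and $\partial_v$ is a symmetry. Thus $(v,\vartheta)$ label the null rays. All the metrics have the same volume element, equal to $rU$ times a function of the angles, and $rU$ is a polynomial in $r$ of degree $D-2$ with non-negative coefficients. The expansion of the rays therefore never vanishes:
\begin{equation}\label{eq:theta}
\theta=\nabla_\mu l^\mu=-\partial_r\ln(rU)<0\qquad(r>0).
\end{equation}

On each link,
\begin{equation}
f=g+\varphi\,l\otimes l,\qquad X^\mu{}_\nu=\tfrac12\varphi\,l^\mu l_\nu,\qquad \varphi=\frac{r_{s,j}-r_{s,i}}{U},
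\end{equation}
so that $T_g=-T_f=-\alpha_2X$. The link is \emph{proportional} if $\varphi=0$. It is \emph{non-proportional} if $\varphi\neq0$, which requires $\alpha_2=0$. Deleting the non-proportional links divides the tree into \emph{sectors}, within each of which the $g_i$ coincide. The proportional branch has one sector, the non-proportional branch has $N$, and the partially proportional branch covers the cases in between. We assume from now on that there is at least one non-proportional link.

In the notation of \cite{WSA2}, $\alpha_2=-a_i^{D-1}a_j\sigma^{(+)}_{i,j}$, and a non-proportional link in $D=4$ has $\alpha_3=-\frac12a_i^4\mathcal A^{(+)}_{i,j}$. We call a non-proportional link \emph{generic} if $\alpha_3\neq0$. Reversing its orientation sends $b_m\to b_{D-m}$ and $\alpha_3\to-\alpha_3$, so we may always take $\varphi>0$.

\section{Linear perturbations with rotation and in any dimension}\label{sec:linear}

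Suppose that $\alpha_2=0$ and that $X$ has rank at most one. We show in appendix \ref{app:lin} that $T_g=T_f=0$, and that their first variations are $\delta T_g=\tau$ and $\delta T_f=-\tau/\det S$, where
\begin{equation}\label{eq:tau}
\tau=\frac{\alpha_3}{2}\Big[Xh+hX-(\tr X)h-(\tr h)X+\big(\tr X\tr h-\tr(Xh)\big)1\Big].
\end{equation}
Here $h=\delta f-\delta g$, with an index raised by $g$.

To apply this to the black holes, complete $l$ to a null frame $(l,n,e_A)$ of $g^{(\Lambda)}$, with $l\cdot n=-1$, parallel along the rays. Repeated indices $A=1,\dots,D-2$ are summed. Eq.~\eqref{eq:tau} becomes
\begin{equation}\label{eq:taunull}
\tau=\rho\,l\otimes l+J_A(l\otimes e_A+e_A\otimes l)+p\,e_A\otimes e_A,\qquad
(\rho,J_A,p)=\frac{\alpha_3\varphi}{4}\,(-h_{BB},\,h_{lA},\,-h_{ll}).
\end{equation}
A proportional link contributes the usual Fierz-Pauli term. Writing $\Ein$ for the linearisation of $G+\Lambda g$, and $\mathcal F(h)=h-g\tr h$, the linearised field equations are
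\begin{equation}\label{eq:lin}
\mu_i\Ein(\delta g_i)-\frac12\sum_{j}\alpha_2^{(i,j)}\mathcal F(\delta g_i-\delta g_j)=\sum\pm\tau .
\end{equation}
The first sum runs over the proportional links at $i$. The second runs over the non-proportional ones, with the plus sign at a $g$ end. In each sector, diagonalising the mass matrix gives
\begin{equation}\label{eq:eigen}
\Ein(H)+\tfrac12m^2\mathcal F(H)=\text{a constant linear combination of the adjacent }\tau\text{'s}
\end{equation}
for each mass eigenstate $H$. A non-proportional link with $\alpha_3=0$ drops out of these equations altogether.

Next we impose the Bianchi constraints. For a symmetric tensor,
\begin{equation}\label{eq:div}
\sqrt{-g}\,\nabla_\mu\tau^\mu{}_\nu=\partial_\mu(\sqrt{-g}\,\tau^\mu{}_\nu)-\tfrac12\sqrt{-g}\,\tau^{\alpha\beta}\partial_\nu g_{\alpha\beta} .
\end{equation}
Since $\tau^{\mu\nu}l_\nu=0$, this divergence is the same for $g$, $f$ and $g^{(\Lambda)}$. Every link therefore makes opposite contributions to the divergence of Eq.~\eqref{eq:lin} at its two ends. Working inwards from the leaves of the tree, as in \cite{WSA2}, we find that each $\tau$ is separately conserved.

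Write $\nabla_{e_B}l=B_{AB}e_A+B_Bl$, so that $\theta=B_{AA}$, and let a dot denote the derivative along $l$. Contracting the conservation law with $l$ gives $0=\tau^{\mu\nu}\nabla_\mu l_\nu=p\theta$, and so $p=0$ by Eq.~\eqref{eq:theta}. The remaining components are
\begin{equation}\label{eq:transport}
\dot J_A+\theta J_A+B_{AB}J_B=0,\qquad
\dot\rho+\theta\rho=-\nabla_\mu(J_Ae_A^\mu)-B_AJ_A .
\end{equation}
Solved in this order, these are ordinary differential equations along each ray. Hence $\tau$ is determined by the $D-1$ functions $(\rho,J_A)$ on a slice, and they may be chosen freely. Without rotation and in $D=4$ we recover the ingoing waves of \cite{BBP,WSA2}.

We also need the converse. Choose a solution of Eq.~\eqref{eq:transport} on each generic link, and solve Eq.~\eqref{eq:lin} with these $\tau$'s as prescribed sources. The result need not satisfy the second relation in Eq.~\eqref{eq:taunull}. To correct this on one link, add $\Lie_\xi g_k$ to every $\delta g_k$ on its $f$ side. This leaves the left hand side of Eq.~\eqref{eq:lin} unchanged. It does not disturb any other link either, because $\Lie_\xi(\varphi\,l\otimes l)$ has no $ll$, $lA$ or $AB$ components. For the same reason we may compute its effect on the chosen link using $g^{(\Lambda)}$. With $\xi=-\zeta n+\xi_Ae_A+\kappa l$, the changes are
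\begin{align}
\Delta h_{ll}&=2\dot\zeta,\nonumber\\
\Delta h_{lA}&=\dot\xi_A-B_{BA}\xi_B+e_A(\zeta)-B_A\zeta,\label{eq:xi}\\
\Delta h_{AA}&=2\theta\kappa+2e_A\cdot\nabla_{e_A}(\xi_Be_B-\zeta n).\nonumber
\end{align}
This hierarchy resembles the one used to construct radiation gauges in GR \cite{PSW}. For any prescribed left hand sides we integrate along the rays for $\zeta$ and then $\xi_A$, and divide by $\theta$ to find $\kappa$. The correction is therefore always possible.

The values of $(\zeta,\xi_A)$ on a slice remain free. Each solution $\xi$ of the homogeneous system \eqref{eq:xi} gives a solution of the full linearised equations with $\tau=0$, which we denote by $\delta_\xi$. It displaces the $f$ side of the link relative to the rest of the tree.

\subsection{Quasi-normal modes}

Let $\Lambda=0$ and use Cartesian Kerr-Schild coordinates, with time $t=v-r$. Consider perturbations proportional to $e^{-i\omega t}$, $\omega\neq0$, that are smooth from just inside the innermost event horizon outwards. We impose the outgoing condition by complex scaling, since this remains meaningful for damped modes. Fix a half-line in the complex $r$ plane on which $\operatorname{Im}(\omega r)>0$. A mode is \emph{outgoing} if its components, at fixed $t$ and $\vartheta$, continue analytically from large real $r$ to this half-line, and there they and their derivatives are polynomially bounded. This admits $e^{i\omega r}$ and excludes $e^{-i\omega r}$. When $\operatorname{Im}\omega>0$ we use the real axis and no continuation is needed.

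At fixed $v$ we have $e^{-i\omega t}=e^{-i\omega v}e^{i\omega r}$. Thus the $\tau$ of an outgoing mode decays exponentially along the continuation of each null ray. But the rays are straight lines of the flat metric, and $B_{AB}$ is rational in $r$ and $O(1/r)$. A nonzero solution of the first of Eqs.~\eqref{eq:transport} can therefore decay no faster than a power. It follows that $J_A=0$, and the second equation then gives $\rho=0$ in the same way. Each sector obeys its own source free equations.

Conversely, take an outgoing mode of each isolated sector. The coefficients in Eq.~\eqref{eq:xi} are rational in $r$, and the required left hand sides decay exponentially at fixed $v$. Integrating in from infinity gives an outgoing $\xi$ of the same frequency. It is smooth across the horizons, because Eq.~\eqref{eq:xi} involves only the flat metric. The homogeneous system has no nonzero outgoing solution, by the argument just given, so $\xi$ is unique. In particular, if every sector of a mode is pure gauge, with an outgoing gauge vector, then these vectors all agree.

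\result{1}{Let $\Lambda=0$ and let the non-proportional links be generic. For any $D\geq4$, any rotation and any $\omega\neq0$, the space of outgoing modes modulo gauge is the direct sum of the corresponding spaces for the isolated sectors.}

For a subextremal Kerr metric in $D=4$, every mode of the linearised vacuum Einstein equations with $\operatorname{Im}\omega>0$ that is regular on the future horizon and has the usual outgoing falloff is pure gauge, with an outgoing gauge vector \cite{Whiting,AHW}. The non-proportional Kerr solution thus has the QNMs of its $N$ Kerr metrics, and is mode stable when they are subextremal. This is the first conjecture of \cite{WSA2}. On the partially proportional branch, Result 1 shows that each Gregory-Laflamme or superradiant mode of a sector extends to an unstable mode of the whole solution.

\subsection{Generic perturbations and their energy}

The outgoing condition discards both $(\rho,J_A)$ and $(\zeta,\xi_A)$. Both can be excited by initial data of compact support, so they cannot be ignored in a discussion of stability. We now compute their energy, for arbitrary $\Lambda$ and rotation.

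Let $\Sigma$ be a slice that is spacelike for all the metrics. The potential contains no derivatives, so the symplectic form $\Omega=\sum_i\Omega_i$ is the sum of those of GR. Here $\Omega_i$ is the flux through $\Sigma$ of the standard current, which obeys the off shell identity
\begin{equation}
\nabla_\mu\omega_i^\mu(\delta_1,\delta_2)=\frac{\mu_i}{2}\big[\delta_2g_i\cdot\Ein(\delta_1g_i)-\delta_1g_i\cdot\Ein(\delta_2g_i)\big].
\end{equation}
The conserved canonical energy \cite{HW} of a solution $\delta$ is
\begin{equation}
E(\delta)=\tfrac12\Omega(\delta,\partial_v\delta),
\end{equation}
with the sign chosen so that ordinary gravitational waves far from the hole have $E>0$.

If $\delta_2g_i=\Lie_\xi g_i$, the right hand side of the identity is $\mu_i\nabla_\mu[\Ein(\delta_1g_i)^\mu{}_\nu\xi^\nu]$. For $\xi$ of spatially compact support, we cut $\xi$ off to the past of $\Sigma$ and integrate, obtaining
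\begin{equation}
\Omega_i(\delta g_i,\Lie_\xi g_i)=\mu_i\int_\Sigma\Ein(\delta g_i)^\mu{}_\nu\,\xi^\nu\,\dd\Sigma_\mu .
\end{equation}
The sum over all metrics vanishes by Eq.~\eqref{eq:lin}, which is the statement of gauge invariance. If we sum only over the $f$ side of a generic link, the internal links cancel and that link remains:
\begin{equation}\label{eq:pair}
\Omega(\delta,\delta_\xi)=-\int_\Sigma\tau^\mu{}_\nu\xi^\nu\dd\Sigma_\mu
=-\int_\Sigma\big[(\rho\zeta+J_A\xi_A)\,l^\mu+\zeta J_Ae_A^\mu\big]\dd\Sigma_\mu .
\end{equation}
Because $l$ is transverse to $\Sigma$, this pairing of $(\rho,J_A)$ with $(\zeta,\xi_A)$ is triangular and non-degenerate. The $\delta_\xi$ are therefore physical, even though they change the geometry of no individual metric. Each generic link carries $D-1$ canonical pairs, which is the number of polarisations by which a massive graviton exceeds a massless one. The three that are missing from the QNM spectrum in $D=4$ are present in the linear theory, but travel only along the ingoing rays.

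Now let $\mathcal O\subset\Sigma$ be a ball small enough for $(v,\vartheta)$ to be coordinates on it. For any $P(v,\vartheta)$ supported in $\mathcal O$,
\begin{equation}\label{eq:P}
\tau=\frac{P}{\sqrt{-g}}\,l\otimes l
\end{equation}
solves Eq.~\eqref{eq:transport}. Appendix \ref{app:compact} shows that for a suitable $P\neq0$ there is a linearised solution $\delta_P$ with this $\tau$ whose data are supported in $\mathcal O$. Let $\delta_\xi$ have the data $\zeta=-\partial_vP$ and $\xi_A=0$, which are also supported there. Eq.~\eqref{eq:pair} gives $\Omega(\delta_\xi,\partial_v\delta_\xi)=0$ and
\begin{equation}
\Omega(\delta_P,\partial_v\delta_\xi)=-\int P\,\partial_v\zeta\;\dd v\,\dd\vartheta,\qquad
\Omega(\delta_\xi,\partial_v\delta_P)=\int\zeta\,\partial_vP\;\dd v\,\dd\vartheta .
\end{equation}
Hence, for every real $s$,
\begin{equation}\label{eq:ghost}
E(\delta_P+s\,\delta_\xi)=E(\delta_P)-s\int(\partial_vP)^2\,\dd v\,\dd\vartheta .
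\end{equation}
The integral is positive because $P$ is nonzero and has compact support.

\result{2}{Consider any black hole \eqref{eq:KS} with a generic non-proportional link. If $\Lambda\neq0$, assume that neither adjacent sector has a mass eigenvalue at the partially massless value $m^2=2\Lambda/(D-1)$. Then the canonical energy takes every real value on linearised solutions with data supported in any given ball of $\Sigma$.}

The assumption on the masses is automatic on the non-proportional branch. The ball may be far from the hole, so the negative energy is not due to an ergoregion. It may also be arbitrarily small, so this is not a long wavelength effect of Gregory-Laflamme type. The ghost conjectured in \cite{WSA2} is thus present for either sign of $\alpha_3$, and it already appears in the linear theory.

\section{Nonlinear instability}\label{sec:nonlinear}

Negative energy does not by itself prove that anything grows, so we turn to exact solutions. In this section $\Lambda=0$ and there is no rotation:
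\begin{equation}
g_i=-F_i\,\dd v^2+2\,\dd v\,\dd r+r^2\dd\Omega^2_{D-2},\qquad F_i=1-\frac{r_{s,i}}{r^{D-3}},\qquad r_{s,i}\geq0 .
\end{equation}
The slices of constant $t=v-r$ are spacelike for every metric.

Choose a non-proportional link, with $\varphi=F_g-F_f>0$. Replace each metric $g_k$ on its $f$ side by its pullback $\tilde g_k$ under a map $v\mapsto\tilde v(v,r)$. Every metric remains Ricci flat, and the $T$'s of all other links still vanish. By appendix \ref{app:lin}, we have an exact solution whenever $\tilde f-g$ has rank one. In four-dimensional bigravity this condition is a known first order equation for the relative time function; see \cite{Volkov} and Eq.~(2.3) of \cite{BCS}. Our interest is in its initial value problem.

Given a function $y(v,r)$, define
\begin{equation}\label{eq:defs}
q=\sqrt{1+y},\qquad z=\frac y\varphi,\qquad w=\sqrt{1-F_fz},\qquad c=\frac{z}{w(q+w)} ,
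\end{equation}
and set
\begin{equation}\label{eq:vtilde}
\dd\tilde v=q\,\dd v+Q\,\dd r,\qquad Q=\frac{(q-1)^2}{F_g-F_fq+\varphi w} .
\end{equation}
We verify in appendix \ref{app:exact} that
\begin{equation}\label{eq:rankone}
\tilde f=g+\varphi\,k\otimes k,\qquad k=w(\dd v+c\,\dd r),\qquad g^{\mu\nu}k_\mu k_\nu=z ,
\end{equation}
and that Eq.~\eqref{eq:vtilde} is integrable precisely when
\begin{equation}\label{eq:burgers}
\partial_ry=c(y,r)\,\partial_vy .
\end{equation}
Each solution of this Burgers-type equation, with $y$ and $z$ small, therefore solves the full multi-metric theory. It coincides with the original black hole wherever $y=0$. The function $y=\tr(g^{-1}\tilde f)-D$ is a scalar invariant, and Eqs.~\eqref{eq:rankone} and \eqref{eq:burgers} give a second one:
\begin{equation}\label{eq:invariant}
g^{\mu\nu}\partial_\mu y\,\partial_\nu y=\frac{z}{w^2}(\partial_vy)^2 .
\end{equation}

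Prescribe $y=y_0(r)$ at $t=0$. Then $y=y_0(s)$ along the characteristic that starts at $r=s$,
\begin{equation}
v(r;s)=s+\int_r^sc(y_0(s),r')\,\dd r' .
\end{equation}
On this curve
\begin{equation}\label{eq:jac}
\partial_vy=\frac{y_0'(s)}{\mathcal J},\qquad
\mathcal J=\frac{\partial v}{\partial s}=1+c(y_0(s),s)+y_0'(s)\int_r^s\partial_yc\;\dd r' .
\end{equation}
The solution is smooth for as long as $\mathcal J>0$ on every characteristic.

\subsection{Singularities in finite time}

Fix a smooth function $0\leq\chi\leq1$, compactly supported in $(0,1)$, with $\min\chi'=-1$. We take as data a shell of radius $R$ and width $\lambda$:
\begin{equation}\label{eq:data}
y_0(r)=\eta\,\varphi(R)\,\chi\Big(\frac{r-R}{\lambda}\Big),\qquad
L\equiv\frac{9\cdot2^{D-4}\lambda}{\eta}\leq\frac R6 .
\end{equation}
Here $\eta>0$ is small and $R/2$ lies outside every horizon.

For $R/2\leq r\leq2R$ we have $0<F_f\leq1$, $0\leq y\leq\eta$ and $0\leq z\leq2^{D-3}\eta$. By Eq.~\eqref{eq:defs}, $c=O(\eta)$ and $\varphi\,\partial_yc=\frac12+O(\eta)$, uniformly in $R$ and $\lambda$. There is thus an $\eta_0<1$, depending only on $D$, such that
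\begin{equation}\label{eq:bounds}
|c|\leq\tfrac12,\qquad \varphi\,\partial_yc\geq\tfrac13\qquad\text{for }\eta\leq\eta_0 .
\end{equation}
The characteristics obey $\dd t/\dd r=-(1+c)$. Those leaving the shell therefore stay in $r\geq R-3L\geq R/2$ until $t=3L/2$, and by then each has moved inwards by at least $L$.

On a characteristic with $\chi'=-1$, Eqs.~\eqref{eq:jac} and \eqref{eq:bounds}, together with $\varphi(R)/\varphi(r)\geq2^{3-D}$, give
\begin{equation}
\mathcal J\leq\frac32-\frac{2^{3-D}\eta}{3\lambda}(s-r)=\frac32\Big(1-\frac{s-r}{L}\Big).
\end{equation}
There is consequently a first time $0<t_*\leq3L/2$ at which $\mathcal J$ vanishes on some characteristic. On that characteristic $y_0'\neq0$, by Eq.~\eqref{eq:jac}. Since $y_0\geq0$ everywhere, this also forces $y_0>0$ there. The invariant \eqref{eq:invariant} then diverges as $t\to t_*$, so the two metrics have no joint $C^1$ extension in any coordinates.

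It remains to estimate the data. We have $\tilde f-f=\varphi(k\otimes k-\dd v^2)=O(y)$. For the other metrics on the $f$ side,
\[
\tilde g_k-g_k=\tilde f-f+(F_f-F_k)(\dd\tilde v^2-\dd v^2)=O(y).
\]
Each spatial derivative costs a factor $O(1/\lambda)$, and by Eq.~\eqref{eq:burgers} so does each time derivative. In Cartesian components at $t=0$,
\begin{equation}\label{eq:small}
|\partial^n(\tilde g_k-g_k)|\leq C_n\,\eta\,R^{3-D}\lambda^{-n},
\end{equation}
with support in the shell and with $C_n$ independent of $\eta$, $R$ and $\lambda$.

Three choices of parameters are useful. If we fix $\eta$ and $\lambda$ and send $R\to\infty$, every $C^n$ norm tends to zero, while $t_*\leq3L/2$ is as short as we like. If we take $\lambda=1$, $R=6L$ and $\eta\to0$, every Sobolev norm is $O(\eta R^{(4-D)/2})$ and tends to zero. If we fix $\eta$ and take $R=6L\to\infty$, the weighted norms $\sup r^{\delta+n}|\partial^n(\tilde g_k-g_k)|$ tend to zero for every $\delta<D-3$.

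\result{3}{Every asymptotically flat, non-rotating black hole on the non- or partially proportional branch is nonlinearly unstable, in every $D\geq4$ and whatever the value of $\alpha_3$. There are exact solutions whose data differ from it on a compact set, by an arbitrarily small amount in any one of the above norms, and for which a scalar invariant diverges in finite time outside every horizon. For data small in $C^n$, that time can be arbitrarily short.}

The small quantity behind this result is $\varphi$. The nonlinearity of Eq.~\eqref{eq:burgers} is controlled by $y/\varphi$, so far from the hole even a minute perturbation is strongly nonlinear.

\subsection{Gradient instability of nearby solutions}

The singularity just found lies in the relation between the metrics, each of which separately remains Schwarzschild. It also needs shells of large radius. We now exhibit an instability that affects the curvature and occurs in any fixed shell. For this we take the link to be generic.

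Let $y_0=-\epsilon\chi(r)$, where $\chi$ now has any fixed compact support outside the horizons and equals 1 on an open interval $I$. As $\epsilon\to0$ the exact solution tends to the black hole with all derivatives, on a fixed interval of time. Fix a small $\epsilon>0$. In the band swept out by the characteristics from $I$ we have $y=-\epsilon$, so $q<1$ is constant and $k$ is timelike. The unit radial vector orthogonal to $k$ is
\begin{equation}
u=\frac{w}{\sqrt{|z|}}\,(c\,\partial_v-\partial_r),\qquad u(t)=\frac{w(1+c)}{\sqrt{|z|}}>0 .
\end{equation}
We will linearise around this solution inside the band.

Let $a$ label the $(t,r)$ directions, and let $A,B$ now be indices on the unit sphere, with derivative $D_A$. Take a normalised transverse vector harmonic $V_A$, for which
\begin{equation}
2D^BD_{(A}V_{B)}=-\hat\ell^{\,2}V_A,\qquad\hat\ell^{\,2}=(\ell-1)(\ell+D-2).
\end{equation}
Axial perturbations are traceless and have the form
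\begin{equation}
h_{aA}=r^2\mathsf A_aV_A,\qquad h_{AB}=2r^2\psi\,D_{(A}V_{B)} .
\end{equation}
A displacement of the $f$ side along $\sigma(t,r)V^A\partial_A$ shifts $(\mathsf A,\psi)$ by $(\dd\sigma,\sigma)$. It therefore leaves $\Gamma=\mathsf A-\dd\psi$ unchanged.

In the band $X$ is $q-1$ times the projector along $k$. Eq.~\eqref{eq:tau} then gives $\tau=\frac12\alpha_3(1-q)h^\perp$, where $h^\perp$ is the projection of $h$ orthogonal to $k$. Thus $\tau$ is determined by $j=u^a\mathsf A_a$ and $\psi$. Its conservation and the definition of $\Gamma$ read
\begin{equation}\label{eq:leaf}
\nabla_a(r^Dj\,u^a)=\hat\ell^{\,2}r^{D-2}\psi,\qquad u(\psi)=j-u^a\Gamma_a ,
\end{equation}
where $\nabla_a$ belongs to the $(t,r)$ part of $g$. By Eq.~\eqref{eq:div}, the source $-\tau/q$ at the other end of the link is then conserved with respect to $\tilde f$. In terms of $\Psi_\pm=j\pm\hat\ell\psi/r$,
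\begin{equation}\label{eq:Psi}
u(\Psi_\pm)=\pm\frac{\hat\ell}{r}\big(\Psi_\pm-u^a\Gamma_a\big)+O(1)\Psi_++O(1)\Psi_- ,
\end{equation}
where the $O(1)$ coefficients do not depend on $\ell$. The first term makes $\Psi_+$ grow. We must show that the coupling to gravitational waves through $\Gamma$ cannot prevent this.

We seek the mass eigenstates of the two adjacent sectors in transverse form. Eq.~\eqref{eq:eigen} then becomes
\begin{equation}\label{eq:wave}
\Box H_{\mu\nu}+2R_\mu{}^\alpha{}_\nu{}^\beta H_{\alpha\beta}-m^2H_{\mu\nu}=\text{constant}\times\tau_{\mu\nu},
\end{equation}
each on the metric of its own sector, and $\Gamma$ is computed from the $H$'s. In first order form, Eqs.~\eqref{eq:Psi} and \eqref{eq:wave} are a linear hyperbolic system in $(t,r)$ whose characteristic speeds do not depend on $\ell$. Data supported in a fixed compact subset of $I$ thus have a smooth solution that stays in the band for $0\leq t\leq t_0$, with $t_0$ independent of $\ell$.

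At $t=0$ let $\Psi_+$ be a fixed bump of unit $L^2$ norm, and take $\Psi_-=0$ and $H=0$. Let $\partial_tH$ have only the angular components $2r^2\pi(r)D_{(A}V_{B)}$. Then $\nabla^\mu H_{\mu\nu}=0$ initially. The only non-trivial constraint is the $(t,A)$ component of Eq.~\eqref{eq:eigen}, whose left hand side is
\[
\Ein(H)^t{}_A=-\tfrac12\hat\ell^{\,2}g^{tt}\pi\,V_A .
\]
We solve it algebraically, finding $\pi=O(\hat\ell^{-2})$ and hence $\|\partial_tH\|=O(\hat\ell^{-1})$. As usual, the constraint and Eq.~\eqref{eq:wave} imply that the time derivative of $\nabla^\mu H_{\mu\nu}$ also vanishes initially. Since the source is conserved, this divergence obeys a homogeneous wave equation and so remains zero.

We have now solved Eq.~\eqref{eq:eigen}. We choose $\sigma$ so that $h$ has the required $\psi$, and the second of Eqs.~\eqref{eq:leaf} ensures that it has the required $j$. On all other generic links we impose $\tau=0$ by means of Eq.~\eqref{eq:xi}, pulled back where necessary, with zero data for $(\zeta,\xi_A)$. This gives a solution of the complete linearised theory. Every derivative of it at $t=0$ is bounded by a polynomial in $\ell$.

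To estimate its growth, let $\mathsf H^2$ be the usual positive wave energy of the Cartesian components of all the $H$'s, comparable to $\sum(\|H\|^2+\|\partial H\|^2)$. Below, constants may depend on $\epsilon$ but not on $\ell$. The tensor $2D_{(A}V_{B)}$ has squared norm $2\hat\ell^{\,2}$, so $\|\tau\|^2$ is comparable to $\|\Psi_+\|^2+\|\Psi_-\|^2$. Moreover
\begin{equation}\label{eq:key}
\hat\ell\,\|\Gamma\|\leq C\,\mathsf H ,
\end{equation}
because the angular derivatives in $\mathsf H$ control $\hat\ell\mathsf A$ for each $H$, and the $t$ and $r$ derivatives control $\hat\ell\,\dd\psi$.

Put $\mathcal S=\|\Psi_+\|^2+\|\Psi_-\|^2+\mathsf H^2$, and let $\gamma>0$ be the minimum of $1/[r\,u(t)]$ in the band. Multiply Eq.~\eqref{eq:Psi} by $\Psi_\pm/u(t)$, integrate over $r$ and use Eq.~\eqref{eq:key}. Together with the standard energy inequality for Eq.~\eqref{eq:wave}, this gives
\begin{equation}
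\frac{\dd}{\dd t}\|\Psi_+\|^2\geq2\gamma\hat\ell\,\|\Psi_+\|^2-C\mathcal S,\qquad
\frac{\dd}{\dd t}\|\Psi_-\|^2\leq C\mathcal S,\qquad
\frac{\dd}{\dd t}\mathsf H^2\leq C\mathcal S .
\end{equation}
The difference $\mathcal D=\|\Psi_+\|^2-\|\Psi_-\|^2-\mathsf H^2$ starts at $1-O(\hat\ell^{-2})$. While it is positive we have $\mathcal S\leq2\|\Psi_+\|^2$, and so for large $\ell$
\begin{equation}
\frac{\dd\mathcal D}{\dd t}\geq(2\gamma\hat\ell-6C)\|\Psi_+\|^2\geq\gamma\hat\ell\,\mathcal D .
\end{equation}
Hence $\mathcal D$ stays positive and grows at least as fast as $e^{\gamma\hat\ell t}$. Finally, summing Eq.~\eqref{eq:lin} over the sector containing $g$ gives $\sum\mu_i\,\delta G[g_i]=\tau$, so the growing quantity is a gauge invariant curvature.

\result{4}{Suppose that a black hole of Result 3 has a generic link. Then it is a smooth limit of exact solutions, with data differing from it only in a fixed shell, on each of which the linearised Cauchy problem is ill posed. For all large $\ell$ there are linearised solutions whose data are supported in that shell and have $C^n$ norms polynomial in $\ell$, but which satisfy
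\[
\Big\|\sum\mu_i\,\delta G[g_i]\Big\|_{L^2}\geq C^{-1}e^{\gamma\hat\ell t/2},\qquad0\leq t\leq t_0 .
\]
No finite number of derivatives of the data controls the curvature at any time $0<t\leq t_0$.}

For small $\epsilon$ the rate $\gamma$ is of order $\sqrt{\epsilon/\varphi}\,/r$. It vanishes on the black hole itself, which is why a mode analysis there does not detect it.

\section{Conclusion}\label{sec:conclusion}

We have extended the linear analysis of \cite{WSA2} to rotating black holes and to every dimension $D\geq4$. On a non-proportional link the Bianchi constraint reduces to transport along the ingoing null rays. For asymptotically flat solutions the QNM problem then decouples, and the subextremal non-proportional Kerr solution is mode stable.

The QNM boundary conditions, however, remove $D-1$ canonical pairs from each generic link, and these make the energy unbounded below. Without rotation and for $\Lambda=0$ we have also shown that arbitrarily small perturbations can become singular outside the horizons, and that the linearised equations are ill posed on exact solutions arbitrarily close to the black hole. One generic non-proportional link is enough for all three conclusions. They therefore hold in bigravity, and on the partially proportional branch even when none of its sectors has a Gregory-Laflamme instability.

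Some questions remain. For rotating solutions, and for $\Lambda\neq0$, we have proved the ghost but have not constructed a nonlinear singularity. Results 2 and 4 concern linearised equations, and we have not shown that the perturbations used there are tangent to families of exact solutions. All our statements refer to the classical theory, with no cutoff and no rule for continuing past a shock. Our arguments do not apply to the proportional or hairy black holes, which remain the natural candidates for physical black holes in these theories.

\appendix

\section{Linearised field equations around rank one backgrounds}\label{app:lin}

With $Y_{(k)}(X)=\sum_{n=0}^k(-1)^nX^{k-n}e_n(X)$, one has $Z=\sum_k(-1)^{k-1}\alpha_kY_{(k-1)}$. Since $Z$ commutes with $S$,
\begin{equation}
\delta\mathcal V=\tfrac12\tr\big[ZS^{-1}\delta(S^2)\big]=\tfrac12\tr\big[ZS(f^{-1}\delta f-g^{-1}\delta g)\big].
\end{equation}
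Varying $-\int\sqrt{-g}\,\mathcal V$ and using $\sqrt{-f}=\sqrt{-g}\det S$ gives Eq.~\eqref{eq:T}.

If $f=g+\varphi\,k\otimes k$ and $q^2=1+\varphi k^\mu k_\mu>0$, the principal square root has
\begin{equation}
X^\mu{}_\nu=\frac{\varphi\,k^\mu k_\nu}{1+q},\qquad\det S=q ,
\end{equation}
as one checks by squaring (such square roots were used in \cite{BMV}). Thus $X$ has rank one.

Now let $\alpha_2=0$. Both $e_k(X)$ and the entries of $Y_{(k)}(X)$ are linear combinations of $k\times k$ minors of $X$. At a matrix of rank at most one these minors vanish for $k\geq2$, and their first variations vanish for $k\geq3$. Hence
\[
\mathcal V=\delta\mathcal V=0,\qquad Z=0,\qquad\delta Z=\alpha_3\,\delta Y_{(2)} ,
\]
and in particular $T_g=T_f=0$. Varying $Y_{(3)}=Y_{(2)}X-e_3$ gives $\delta Y_{(2)}X=0$, so $\delta(ZS)=\alpha_3\,\delta Y_{(2)}$.

It remains to express $\delta X$ through the metric perturbations. For any matrices $A$ and $B$, the variation $\delta X=XA+BX$ is tangent to the family $(1+sB)X(1+sA)$, on which $Y_{(2)}=0$. Such terms do not contribute to $\delta Y_{(2)}$. Varying $2X+X^2=g^{-1}(f-g)$ gives
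\begin{equation}
2\delta X=h-X\delta X-\delta X\,X-g^{-1}\delta g\,(2+X)X ,
\end{equation}
so we may replace $\delta X$ by $h/2$. Doing so in the variation of $Y_{(2)}=X^2-e_1X+e_2$ yields Eq.~\eqref{eq:tau}.

\section{Perturbations with compactly supported data}\label{app:compact}

We must solve Eq.~\eqref{eq:eigen} in the two sectors adjacent to the link, with a constant multiple of the tensor \eqref{eq:P} as source. For each sector we work in the domain of dependence of $\mathcal O$. There $\tau$ is conserved and has spatially compact support.

For a massless eigenstate we use Theorem 1.1 and Remark 1.2 of Hintz \cite{Hintz}. Consider a connected, globally hyperbolic vacuum spacetime, of any dimension and with any $\Lambda$, and a smooth, conserved source $\tau$ of spatially compact support. The theorem states that $\Ein(H)=\tau$ has a smooth solution of spatially compact support if and only if $\int\tau^\mu{}_\nu K^\nu\dd\Sigma_\mu=0$ for every Killing vector $K$. For our two sectors these are finitely many linear conditions on $P\in C_c^\infty(\mathcal O)$, so some $P\neq0$ satisfies them all.

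For a massive eigenstate with an arbitrary source $s_{\mu\nu}$, the divergence and trace of Eq.~\eqref{eq:eigen} give
\begin{equation}
\nabla^\mu H_{\mu\nu}-\nabla_\nu\tr H=\frac{2}{m^2}\nabla^\mu s_{\mu\nu},\qquad
\Big[\Lambda-\frac{D-1}{2}m^2\Big]\tr H=\tr s+\frac{D-2}{m^2}\nabla^\mu\nabla^\nu s_{\mu\nu} .
\end{equation}
Away from the partially massless value, these reduce the Fierz-Pauli equation in the standard way to a wave equation whose source is local in $s$. It therefore has retarded and advanced solutions. We split the source into a future and a past part with a cutoff in time, and take the retarded solution for the first and the advanced solution for the second. Their sum has spatially compact support.

We leave the remaining sectors unperturbed and take $\tau=0$ on all other links. Finally we solve Eq.~\eqref{eq:xi} on each generic link, with $\zeta=\xi_A=0$ on $\Sigma$. The result, extended by zero, is a solution $\delta_P$ in a neighbourhood of $\Sigma$ with data supported in $\mathcal O$.

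\section{Verification of the exact solutions}\label{app:exact}

The definitions \eqref{eq:defs} imply
\begin{equation}
F_g=F_f+\varphi=F_fq^2+\varphi w^2,\qquad q^2-w^2=F_gz .
\end{equation}
It follows that $(F_g-F_fq)^2-\varphi^2w^2=F_gF_f(q-1)^2$, and hence that
\begin{equation}\label{eq:Qid}
1-F_fQ=\frac{F_fq+\varphi w}{F_g},\qquad wc=\frac{q-w}{F_g} .
\end{equation}
We compute away from the horizons; the final identities extend across them by continuity. The nonzero components of $\tilde f-g$ are
\begin{align}
(\tilde f-g)_{vv}&=F_g-F_fq^2=\varphi w^2,\nonumber\\
(\tilde f-g)_{vr}&=q(1-F_fQ)-1=\frac{\varphi w(q-w)}{F_g}=\varphi w^2c,\\
(\tilde f-g)_{rr}&=\frac{1-(1-F_fQ)^2}{F_f}=\frac{\varphi(q-w)^2}{F_g^2}=\varphi w^2c^2 .\nonumber
\end{align}
Thus $\tilde f=g+\varphi\,k\otimes k$. Comparing determinants gives $q^2=1+\varphi k^\mu k_\mu$, so $k^\mu k_\mu=z$.

At fixed $r$ we have $\varphi w\,\partial_qw=-F_fq$. Differentiating the first of Eqs.~\eqref{eq:Qid} then gives $\partial_qQ=(q-w)/(F_gw)=c$. The one-form \eqref{eq:vtilde} is therefore closed exactly when $\partial_rq=c\,\partial_vq$, which is Eq.~\eqref{eq:burgers}.

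\end{document}
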